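\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Uniformly accurate MTIs for the KGZ system]{Uniformly accurate multiscale time integrators of arbitrary order for the Klein-Gordon-Zakharov system in the simultaneous high-plasma-frequency and subsonic regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct explicit multiscale time integrators (MTIs) for the periodic Klein-Gordon-Zakharov (KGZ) system with two parameters $\eps$ and $\gamma$, inversely proportional to the plasma frequency and the ion sound speed, and prove error bounds that are uniform in both. When $\eps\le\gamma\ll1$, the solution oscillates on the time scales $\eps^2$ and $\gamma$, and the nonlinearity itself is singular. The methods rest on (i) a decomposition of the ion density by frequency, which removes the singular nonlinear terms exactly and leaves a system with skew-symmetric principal part, and (ii) an expansion on each time interval whose correctors have homogeneous transmission conditions. For every $p\ge1$ we obtain the error bound $O(h^{m_0}+\tau^p)$ at quasi-linear cost per step, where $h$ is the mesh size, $\tau$ the time step, and $m_0\ge2p$ measures the regularity. The bound holds for all $0<\eps\le\gamma\le1$, for ill-prepared data, and at all intermediate times. A first-order version needs only fast Fourier transforms. We also prove the uniform Sobolev bounds that the analysis requires, and the convergence rate $O(\gamma)$ to the cubic Schr\"odinger equation with an acoustic layer.
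\end{abstract}

\maketitle

\section{Introduction}
We study the dimensionless Klein-Gordon-Zakharov (KGZ) system on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, $d=1,2,3$,
\begin{subequations}\label{KGZ}
\begin{align}
&\eps^2\partial_{tt}u-\Delta u+\frac1{\eps^2}u+\phi u=0,\qquad
\gamma^2\partial_{tt}\phi-\Delta\phi-\Delta(u^2)=0,\qquad t>0,\\
&u(0)=u_0,\quad \partial_tu(0)=\frac{u_1}{\eps^2},\quad \phi(0)=\phi_0,\quad\partial_t\phi(0)=\frac{\phi_1}{\gamma}.
\end{align}
\end{subequations}
The real functions $u$ and $\phi$ are the fast component of the electric field and the ion density fluctuation. The parameters $\eps,\gamma\in(0,1]$ are inversely proportional to the plasma frequency and the ion sound speed. As usual $\int\phi_1\,dx=0$. No other compatibility is asked of the data.

The KGZ system models the interaction of Langmuir waves with ion sound waves in a plasma, where $\eps<\gamma$. Its energy
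\[
\int_{\mathbb T^d}\Big[\eps^2|\partial_tu|^2+|\nabla u|^2+\frac{u^2}{\eps^2}+\frac{\gamma^2}2\big||\nabla|^{-1}\partial_t\phi\big|^2+\frac{\phi^2}2+\phi u^2\Big]dx
\]
is conserved but of size $\eps^{-2}$. As $\eps\to0$ with $\gamma$ fixed, \eqref{KGZ} tends to the Zakharov system. In the simultaneous limit $\eps<\gamma\to0$ it tends to the cubic nonlinear Schr\"odinger equation (NLSE). Masmoudi and Nakanishi justified these limits in the whole space by dispersive estimates \cite{MN05,MN08}. In the simultaneous regime $u$ oscillates with period $O(\eps^2)$, and $\phi$ carries an acoustic layer of amplitude $O(1)$ and speed $1/\gamma$. On the torus this layer never decays.

Uniform error bounds are known when only one parameter is small. In the \textbf{high-plasma-frequency regime} ($\gamma=1$), Bao and Zhao \cite{BZ} proposed a multiscale time integrator (MTI), and Baumstark and Schratz \cite{BaSc} proved first- and second-order bounds uniform in $\eps$. In the \textbf{subsonic regime} ($\eps=1$), Bao and Su \cite{BS18} proved the bound $O(h^2+\tau)$ uniformly in $\gamma$. For the Zakharov system, the uniform orders in time proved in \cite{CY,BS17} are $4/3$ for well-prepared data and $1$ for an $O(1)$ layer; see also \cite{BS18b}. Recent work on coupled models in the nonrelativistic regime includes \cite{FL,WLW}. For the \textbf{simultaneous regime}, the closest earlier work is that of Su and Zhao \cite{SZ}. They designed an MTI and showed numerically that it is first-order accurate for all $\eps<\gamma$. To our knowledge, no error bound uniform in both parameters has been proved for any method, and no uniformly accurate method of higher order is known.

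There are two obstacles. First, the coupling $\Delta(u^2)$ is as singular as the wave operator, and subtracting its mean part produces a loss of derivatives. Uniform stability is therefore not a semilinear question. Second, the fast phases are integer multiples of $\eps^{-2}$ plus arbitrary sums $\pm|k_1|/\gamma\pm|k_2|/\gamma\pm\cdots$. There is no single period, and preparing the data as in two-scale methods \cite{CCLM} leads to small divisors.

In this paper we overcome both. We prove the bound $O(h^{m_0}+\tau^p)$ for explicit methods of every order $p$, uniformly for $0<\eps\le\gamma\le1$ and also for $\gamma\le\eps^2/4$. These ranges contain all three limit regimes. The uniform regularity of the exact solution, which is often assumed in such analyses, is proved here. Our schemes differ from that of \cite{SZ}, which we do not analyze.

Our expansion on each step resembles a construction of Bao and Liu \cite{BL}, who simplified the MTI of \cite{BCZ} for the cubic Klein-Gordon equation. They restart a decomposition by frequency at every step, give all the data to the leading micro variable, and impose homogeneous transmission conditions on everything else. Here the analogous property removes the small divisors, because a corrector that starts from zero is small on one step whatever its phases are. We use the chronological expansion \cite{AG}, whose exact integration is the principle of nested Picard integrators \cite{CW}, the sparse convolutions of \cite{FNV}, and a frequency filter at $\tau^{-1/2}$ as in \cite{Ig}. The new ingredient is the change of variables \eqref{defF}. It is a normal form in the sense of \cite{Sh}, chosen so that the KGZ system acquires, uniformly in $\eps$ and $\gamma$, a symmetry like the one Schochet and Weinstein \cite{SW} found for the Zakharov system.

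Section~\ref{s2} derives the decomposition, Section~\ref{s3} defines the methods, and Section~\ref{s4} proves the error bound. Section~\ref{s5} treats intermediate times, Section~\ref{s6} the limiting model, and Section~\ref{s7} concludes. We write $\jb k=(1+|k|^2)^{1/2}$, $\langle f,g\rangle_r=\sum_k\jb k^{2r}\hat f(k)\overline{\hat g(k)}$, and $\|\cdot\|_r$ for the associated $H^r$ norm. An index $\sigma>d/2$ is fixed throughout. The constants in $\lesssim$, and the nondecreasing functions $C(\cdot)$, are independent of $\eps,\gamma,h,\tau$.

\section{A multiscale decomposition by frequency}\label{s2}
We use the real and even Fourier multipliers
\[
J=\sqrt{1+\eps^2|k|^2},\quad \omega=\frac J{\eps^2},\quad \lambda=\omega-\frac1{\eps^2}=\frac{|k|^2}{1+J},\quad \nu=\frac{|k|}\gamma,\quad A=\sqrt{1+8J\lambda}.
\]
They satisfy $0\le\lambda\le|k|^2/2$ and $\jb k\le A\le3\jb k$. The operator $\nu^{-1}$ is taken to be zero on constants. The mean of $\partial_t\phi$ vanishes for all $t$. Put $z=\frac12(u-i\omega^{-1}\partial_tu)$ and $\Phi=\phi-i\nu^{-1}\partial_t\phi$. Then
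\begin{equation}\label{back}
u=2\re z,\quad \partial_tu=-2\omega\im z,\quad\phi=\re\Phi,\quad\partial_t\phi=-\nu\im\Phi,
\end{equation}
and \eqref{KGZ} becomes
\begin{equation}\label{first}
\partial_tz=i\omega z+ig,\qquad \partial_t\Phi=i\nu(\Phi+u^2),\qquad g:=\tfrac12J^{-1}(\phi u).
\end{equation}

We assume that, for some fixed $\delta\in(0,1]$,
\begin{equation}\tag{N}
\big|1+J(k)-\eps^2|k|/\gamma\big|\ge\delta\qquad\text{for all }k\in\mathbb Z^d.
\end{equation}
Constants may depend on $\delta$. If $\eps\le\gamma$, then (N) holds with $\delta=1$, since $J\ge\eps|k|$. It also holds with $\delta=1$ if $\gamma\le\eps^2/4$, since then $\eps^2|k|/\gamma\ge4|k|\ge2+J$ for $k\ne0$. Remark~\ref{rN} shows that (N) cannot simply be dropped.

Define
\begin{equation}\label{defF}
F:=\Phi+u^2-\beta_+(z^2)-\beta_-(\bar z^2),\qquad \beta_\pm:=\frac2{1+J\mp\eps^2\nu}.
\end{equation}
By (N), $|\beta_\pm|\le2/\delta$. When $\eps\le\gamma$, both $J-1$ and $\eps^2\nu$ lie in $[0,\eps|k|]$, and hence
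\begin{equation}\label{small}
|\beta_\pm-1|\le\eps|k|,\qquad|J^{-1}-1|\le\eps|k|,\qquad\big|\lambda-|k|^2/2\big|\le\eps|k|^3 .
\end{equation}
With $v=e^{-it/\eps^2}z$, we have the exact decomposition
\begin{equation}\label{decomp}
\begin{aligned}
u&=e^{it/\eps^2}v+e^{-it/\eps^2}\bar v,\qquad \phi=\re F+\phi^\flat,\\
\phi^\flat&:=-2|v|^2+\re\big[e^{2it/\eps^2}(\beta_++\beta_--2)(v^2)\big].
\end{aligned}
\end{equation}
Thus the density consists of an acoustic wave, a mean part and a second harmonic. The function $\phi^\flat$ is a time-independent quadratic expression in $z$ and $\bar z$.

\begin{lemma}\label{lF}
With $Y:=2z\lambda z-\lambda(z^2)+2gz$, we have
\begin{equation}\label{eqF}
\partial_tF=i\nu F-4u\im(\lambda z)-i\beta_+Y+i\beta_-\overline Y.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{back}, \eqref{first} and the identity $u\im z=\im(z^2)$,
\[
(\partial_t-i\nu)(\Phi+u^2)=2u\,\partial_tu=-4\eps^{-2}\im(z^2)-4u\im(\lambda z).
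\]
Next, $\partial_t(z^2)=i(2\eps^{-2}+\lambda)(z^2)+iY$ and $\beta_\pm(2\eps^{-2}+\lambda\mp\nu)=2\eps^{-2}$. Therefore
\[
(\partial_t-i\nu)\big[\beta_+(z^2)+\beta_-(\bar z^2)\big]=2i\eps^{-2}(z^2-\bar z^2)+i\beta_+Y-i\beta_-\overline Y.
\]
The terms with the factor $\eps^{-2}$ cancel when we subtract.
\end{proof}

Set $y=Az$, $U=(y,F)$ and $\Lambda=\operatorname{diag}(\omega,\nu)$. Then
\begin{equation}\label{eqU}
\partial_tU=i\Lambda U+G(U),\qquad G(U)=Q(U)+R(U),\qquad Q(U)=B(u)U,
\end{equation}
where $u=2\re A^{-1}y$ and, for a complex function $w$,
\begin{align*}
B(w)(y,F)&=\Big(\tfrac i2AJ^{-1}(w\re F),\ -4\im(\bar w\,\lambda A^{-1}y)\Big),\\
R(U)&=\Big(\tfrac i2AJ^{-1}(u\phi^\flat),\ -i\beta_+Y+i\beta_-\overline Y\Big).
\end{align*}

For $\bu=(u,\partial_tu,\phi,\partial_t\phi)$ we use the norms
\[
\|\bu\|_{X^r}=\|u\|_{r+1}+\eps^2\|J^{-1}\partial_tu\|_{r+1}+\|\phi\|_r+\gamma\|\partial_t\phi\|_{r-1}.
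\]
They dominate $\eps^2\|\partial_tu\|_r$. Let $\mathcal T$ be the map $\bu\mapsto U$. Let $\mathcal S$ be the map $U\mapsto\bu$ obtained by solving \eqref{defF} for $\Phi$ and applying \eqref{back}. For $r\ge\sigma$ the space $H^r$ is an algebra. Hence $\mathcal T:X^r\to H^r$ and $\mathcal S:H^r\to X^r$ are bounded and Lipschitz on bounded sets, uniformly in $\eps$ and $\gamma$.

A \emph{monomial of degree $q$ and order $j$} is a function of $U$ with Fourier coefficients
\begin{equation}\label{mono}
\sum_{k_1+\dots+k_q=k_0}a(k_1,\dots,k_q)\,\widehat{V_1}(k_1)\cdots\widehat{V_q}(k_q),\qquad |a|\lesssim M^j,\quad M:=\max_{1\le i\le q}\jb{k_i},
\end{equation}
where each $V_i$ is one of $y,\bar y,F,\bar F$. We call $a$ its symbol. A \emph{polynomial of order $j$} is a map whose two components are sums of a bounded number of such monomials, of bounded degrees.

\begin{lemma}\label{lorder}
$Q$ is a polynomial of order $1$ and degree $2$, and $R$ is a polynomial of order $0$ and degree at most $4$.
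\end{lemma}
\begin{proof}
Up to constants, the symbols of $Q$ are $A(k_0)/(J(k_0)A(k_1))$ and $\lambda(k_2)/(A(k_1)A(k_2))$. Both are $O(\jb{k_2})$. The symbols of the first component of $R$ are bounded, because $A(k_0)\lesssim A(k_1)A(k_2)A(k_3)$. The Hessian of $\lambda$ has eigenvalues in $(0,1]$ and $\lambda(0)=0$, so
\[
|\lambda(k_1)+\lambda(k_2)-\lambda(k_1+k_2)|\le|k_1||k_2|.
\]
Thus $2z\lambda z-\lambda(z^2)$ has order $0$ in $y$. Finally, $2gz=zJ^{-1}(u\re F+u\phi^\flat)$ involves only bounded multipliers.
\end{proof}

\section{Uniformly accurate MTI methods}\label{s3}
\subsection{Homogeneous transmission conditions}
Let $0<\tau\le1$ and $t_n=n\tau$. On $[t_n,t_{n+1}]$ we introduce the micro variable $W^n(s)=e^{-is\Lambda}U(t_n+s)$. It solves
\[
\partial_sW^n=G_1(s;W^n),\qquad W^n(0)=U(t_n),\qquad G_1(s;V):=e^{-is\Lambda}G(e^{is\Lambda}V).
\]
With $D_V$ denoting the real derivative, define recursively
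\[
G_{j+1}(s_1,\dots,s_{j+1};V)=D_VG_j(s_1,\dots,s_j;V)\,\big[G_1(s_{j+1};V)\big].
\]
The derivative of $s\mapsto G_j(s_1,\dots,s_j;W^n(s))$ is $G_{j+1}(s_1,\dots,s_j,s;W^n(s))$. Put $\Sigma_j(s)=\{0<s_j<\dots<s_1<s\}$. Repeated integration gives
\begin{equation}\label{expand}
W^n(s)=U(t_n)+\sum_{j=1}^p\Psi_j(s;U(t_n))+r^n(s),
\end{equation}
where
\begin{align*}
\Psi_j(s;V)&=\int_{\Sigma_j(s)}G_j(s_1,\dots,s_j;V)\,ds_1\cdots ds_j,\\
r^n(s)&=\int_{\Sigma_{p+1}(s)}G_{p+1}(s_1,\dots,s_{p+1};W^n(s_{p+1}))\,ds_1\cdots ds_{p+1}.
\end{align*}
All the data are carried by the leading term, and $\Psi_j(0;\cdot)=r^n(0)=0$.

Inserting a monomial of order $1$ into a monomial of order $j$ gives a monomial of order $j+1$. By Lemma~\ref{lorder}, $G_j$ is therefore a polynomial of order $j$ and degree at most $3j+1$, uniformly in $s_1,\dots,s_j$. Its symbols have the form $a\,e^{i(\theta_1s_1+\dots+\theta_js_j)}$, where $a$ and the real phases $\theta_l$ are explicit functions of the frequencies. By the Hermite-Genocchi formula,
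\begin{equation}\label{HG}
\int_{\Sigma_j(s)}e^{i(\theta_1s_1+\dots+\theta_js_j)}ds_1\cdots ds_j=s^j\exp[0,is\Theta_1,\dots,is\Theta_j],
\end{equation}
where $\Theta_l=\theta_1+\dots+\theta_l$ and the bracket denotes a divided difference. The integral has modulus at most $s^j/j!$, whether or not the phases are resonant. So $s^{-j}\Psi_j(s;\cdot)$ is an explicit polynomial of order $j$, uniformly in $s$.

\subsection{A full discretization of arbitrary order}
Let $N\ge1$ and $h=2\pi/(2N+1)$, and let $P_N$ be the projection onto the modes $|k|_\infty\le N$. Put
\begin{equation}\label{K}
K=\min\{N,\tau^{-1/2}\}.
\end{equation}
Let $\chi(k_0,\dots,k_q)=1$ if
\begin{equation}\label{chi}
\max_{0\le i\le q}\jb{k_i}\le K\qquad\text{and}\qquad\prod_{i=0}^q\jb{k_i}\le K\max_{0\le i\le q}\jb{k_i},
\end{equation}
and $\chi=0$ otherwise. For a polynomial $P$, we obtain $P^\chi$ by multiplying every symbol by $\chi$. We need three properties, for $k_0=k_1+\dots+k_q$:
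\begin{itemize}
\item[(C1)] $\chi$ is invariant under permutations and sign changes of $k_0,\dots,k_q$;
\item[(C2)] if $\chi=1$, then $M\le K$;
\item[(C3)] if $\chi=0$, then $\jb{k_1}\cdots\jb{k_q}\ge K/q$.
\end{itemize}
For (C3), use $\jb{k_0}\le qM$ if the first condition in \eqref{chi} fails, and $\jb{k_0}\le\max_i\jb{k_i}$ if the second fails. The output frequency $k_0$ is included in \eqref{chi} in order to have (C1), on which stability depends.

The \emph{MTI Fourier spectral (MTI-FS) method of order $p$} is
\begin{equation}\label{scheme}
U^0=P_N\mathcal T(P_N\bu(0)),\qquad U^{n+1}=e^{i\tau\Lambda}\big(U^n+\Psi(\tau;U^n)\big),\qquad\bu^n=\mathcal SU^n,
\end{equation}
with the increment
\begin{equation}\label{FS}
\Psi(s;V)=\sum_{j=1}^p\Psi_j^\chi(s;V),\qquad0<s\le\tau.
\end{equation}

The number of $q$-tuples in $\mathbb Z^d$ with $\jb{k_1}\cdots\jb{k_q}\le K$ is $O(K^d(1+\log K)^{q-1})$; see \cite[Lemma 2.1]{FNV}. If $\chi=1$ and we delete a largest frequency, the remaining ones form such a tuple, and they determine the deleted one. Each coefficient \eqref{HG} takes $O(1)$ operations in exact arithmetic. Hence one step costs $O(N^d(1+\log N)^{3p})$ operations, independently of $\eps$ and $\gamma$.

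\subsection{A first-order method based on the FFT}
Let $\eps\le\gamma$. For $p=1$ we can avoid sparse sums. Define $\chi$ by the first condition in \eqref{chi} alone; then (C1)--(C3) still hold. Put $\Lambda_f=\operatorname{diag}(\eps^{-2},\nu)$ and consider
\begin{equation}\label{avg}
\int_0^se^{-it\Lambda_f}G^\chi(e^{it\Lambda_f}V)\,dt.
\end{equation}
Each monomial of $G$ has at most one factor $F$ or $\bar F$, whose frequency we call $k_i$. The integration multiplies its symbol by
\[
I_l(\zeta)=\int_0^se^{it(l\eps^{-2}+\zeta)}dt,\qquad l\in\mathbb Z,\quad\zeta\in\{0,\ \pm\nu(k_i),\ -\nu(k_0),\ \pm\nu(k_i)-\nu(k_0)\}.
\]
In the first three cases, $I_l$ is a Fourier multiplier acting on one factor or on the result. The last case occurs only for the following terms in the second component of $R$, whose subscript is the value of $l$:
\begin{gather*}
E_2=-i\beta_+\big(zJ^{-1}(z\re F)\big),\qquad E_{-2}=i\beta_-\big(\bar zJ^{-1}(\bar z\re F)\big),\\
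E_0=-i\beta_+\big(zJ^{-1}(\bar z\re F)\big)+i\beta_-\big(\bar zJ^{-1}(z\re F)\big).
\end{gather*}
In these terms we replace $I_0$ by $\widetilde I_0=s$. For $l=\pm2$ and $\Omega=l/\eps^2$, we replace $I_l$ by
\begin{equation}\label{quad}
\widetilde I_l(\zeta)=\begin{cases}\displaystyle\int_0^se^{it\Omega}(1+it\zeta)\,dt,&s\le\eps^2,\\[8pt]
\displaystyle\Big(1-\frac\zeta\Omega\Big)\frac{e^{is(\Omega+\zeta)}-1}{i\Omega},&s>\eps^2.\end{cases}
\end{equation}
Both expressions are short sums of products of a function of $k_0$ and a function of $k_i$.

The \emph{MTI-FFT method} is \eqref{scheme} with $\Psi(s;V)$ equal to \eqref{avg} after these replacements. It consists of Fourier multipliers and pointwise products of at most four trigonometric polynomials. With zero-padded FFTs, one step costs $O(N^d(1+\log N))$ operations.

\section{A uniformly accurate error bound}\label{s4}
\subsection{The main result}
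Fix integers $p\ge1$ and $m_0\ge2p$, and a time $T>0$. We assume
\begin{equation}\tag{A}
\bu\in C([0,T];X^{\sigma+m_0+1}),\qquad\sup_{0\le t\le T}\|\bu(t)\|_{X^{\sigma+m_0+1}}\le C_0.
\end{equation}
By Lemma~\ref{lprior} below, (A) holds with $T$ and $C_0$ independent of $\eps$ and $\gamma$ whenever the data are bounded in this norm. By Theorem~\ref{tlimit}, for $\eps\le\gamma\ll1$ it holds on every interval on which the limiting NLSE has a smooth solution.

\begin{theorem}\label{tmain}
Assume (A). Consider either the MTI-FS method of order $p$ under condition (N), or the MTI-FFT method with $p=1$ and $\eps\le\gamma$. There are $h_0,\tau_0>0$ and $C$, depending only on $d,\sigma,p,m_0,\delta,T$ and $C_0$, such that for $h\le h_0$ and $\tau\le\tau_0$,
\begin{equation}\label{main}
\|\bu(t_n)-\bu^n\|_{X^\sigma}\le C\,(h^{m_0}+\tau^p),\qquad0\le n\le T/\tau.
\end{equation}
In particular, \eqref{main} holds uniformly for $0<\eps\le\gamma\le1$.
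\end{theorem}

We first estimate the nonlinearity and the micro variables. We then write down the error equation, bound its two source terms, and conclude by induction.

\subsection{Estimates for the nonlinearity and the micro variables}
\begin{lemma}[Multilinear estimates]\label{lmulti}
Let $P$ be a polynomial of order $j$, and let $r\ge\sigma$ and $m\ge0$. Then
\begin{align}
\|P(V)\|_r&\le C(\|V\|_\sigma)\|V\|_{r+j},\label{m1}\\
\|P(V)-P^\chi(V)\|_\sigma&\le K^{-m}C(\|V\|_{\sigma+j+m}).\label{m2}
\end{align}
If $j=0$, then also
\begin{equation}\label{m3}
\|P(V)-P(V')\|_\sigma\le C(\|V\|_\sigma+\|V'\|_\sigma)\|V-V'\|_\sigma.
\end{equation}
\end{lemma}
\begin{proof}
In \eqref{mono} we have $\jb{k_0}^r|a|\lesssim\sum_{i\ge1}\jb{k_i}^{r+j}$. Young's inequality and $\|\hat V\|_{\ell^1}\lesssim\|V\|_\sigma$ bound the $H^r$ norm of the monomial by a constant times $\sum_i\|V_i\|_{r+j}\prod_{l\ne i}\|V_l\|_\sigma$. This gives \eqref{m1}, and \eqref{m3} follows by multilinearity. By (C3), $1-\chi\lesssim K^{-m}\prod_{i\ge1}\jb{k_i}^m$. The same estimate, applied to the sequences $\jb k^m|\widehat{V_i}(k)|$, gives \eqref{m2}.
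\end{proof}

The term $Q$ loses a derivative, but the loss disappears in the energy identity. We write $B^\chi(w)W$ for the bilinear expression $B(w)W$ with its symbols multiplied by $\chi$, so that $Q^\chi(U)=B^\chi(u)U$.

\begin{lemma}[Cancellation]\label{lcancel}
Let $\chi$ be one of the above cutoffs, or $\chi\equiv1$. For $r\ge\sigma$,
\begin{align}
\big|\re\langle B^\chi(w)W,W\rangle_r\big|&\lesssim\|w\|_{\sigma+1}\|W\|_r^2+\|w\|_{r+1}\|W\|_\sigma\|W\|_r,\label{c1}\\
\|B^\chi(w)W\|_\sigma&\lesssim\|w\|_{\sigma+1}\|W\|_{\sigma+1}.\label{c2}
\end{align}
\end{lemma}
\begin{proof}
Estimate \eqref{c2} follows from Young's inequality as above. For \eqref{c1}, let $W=(y,F)$ and $f=\re F$. Since $\chi$ is even, the second component of $B^\chi(w)W$ is real-valued, so it pairs only with $f$. In the contribution of the first component we take the complex conjugate under the real part. By (C1), both contributions carry the same cutoff, and we obtain
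\[
\re\langle B^\chi(w)W,W\rangle_r=\im\sum_{k_1+k_2+k_3=0}\chi(k_1,k_2,k_3)\,c(k_2,k_3)\,\widehat{\bar w}(k_1)\,\hat y(k_2)\,\hat f(k_3),
\]
where, with $A,J,\lambda$ evaluated at $k_2$,
\[
c=\jb{k_2}^{2r}\frac A{2J}-\jb{k_3}^{2r}\frac{4\lambda}A=\frac{\jb{k_2}^{2r}}{2JA}+\frac{4\lambda}A\big(\jb{k_2}^{2r}-\jb{k_3}^{2r}\big).
\]
The second equality uses $A^2=1+8J\lambda$. Now $\lambda/A\le\jb{k_2}$ and $|\jb{k_2}-\jb{k_3}|\le|k_1|$. By the mean value theorem,
\[
|c|\lesssim\jb{k_1}\max\{\jb{k_2},\jb{k_3}\}^{2r}\lesssim\jb{k_1}\jb{k_2}^r\jb{k_3}^r+\jb{k_1}^{r+1}\big(\jb{k_2}^r+\jb{k_3}^r\big).
\]
Young's inequality gives \eqref{c1}.
\end{proof}

\begin{lemma}[Prior estimates]\label{lprior}
Assume (N), and let $\bu(0)\in X^m$ with $m\ge\sigma$. The solution of \eqref{KGZ} exists in $X^m$ as long as $\|U\|_\sigma$ stays bounded, and
\begin{equation}\label{tame}
\frac d{dt}\|U\|_m^2\le C(\|U\|_\sigma)\|U\|_m^2.
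\end{equation}
In particular, there is $T_0>0$, depending only on $d,\sigma,\delta$ and a bound for $\|\bu(0)\|_{X^\sigma}$, such that $\sup_{[0,T_0]}\|\bu\|_{X^m}\le C(\|\bu(0)\|_{X^m})$.
\end{lemma}
\begin{proof}
For fixed $\eps$ and $\gamma$, the nonlinear terms of \eqref{first} are bounded quadratic maps on $H^{m+1}\times H^m$. So there is a unique local solution, which continues as long as this norm is bounded. For fixed $\eps$, the multipliers $A/J$ and $\lambda/A$ are bounded, and so $G$ is continuous on $H^m$. Hence $e^{-it\Lambda}U$ is $C^1$ in $H^m$, and
\[
\frac d{dt}\|U\|_m^2=2\re\langle B(u)U+R(U),U\rangle_m.
\]
We have $\|u\|_{r+1}\lesssim\|U\|_r$ for every $r$. Thus \eqref{c1}, and \eqref{m1} applied to $R$, give \eqref{tame}. Using \eqref{tame} first with $\sigma$ in place of $m$, and then with $m$, proves the remaining claims.
\end{proof}

Under (A), $W^n$ is bounded in $H^{\sigma+m_0+1}$ and is $C^1$ in $H^{\sigma+m_0}$. This justifies \eqref{expand} in $H^\sigma$. Since $G_{p+1}$ has order $p+1\le m_0+1$, estimate \eqref{m1} gives
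\begin{equation}\label{rem}
\|r^n(s)\|_\sigma\lesssim s^{p+1}.
\end{equation}

\subsection{Error functions and the error equation}
For $0<s\le\tau$ and $t_n+s\le T$, define
\begin{gather*}
e^n=U(t_n)-U^n,\qquad\xi^n(s)=W^n(s)-U(t_n)-\Psi(s;U(t_n)),\\
\eta^n(s)=\Psi(s;U(t_n))-\Psi(s;U^n).
\end{gather*}
Here $\xi^n$ is the local truncation error and $\eta^n$ is the error of the nonlinear terms. By \eqref{scheme},
\begin{equation}\label{erreq}
e^{n+1}=e^{i\tau\Lambda}\big(e^n+\eta^n(\tau)+\xi^n(\tau)\big).
\end{equation}
For the MTI-FFT method we need to quantify the effect of \eqref{quad}.

\begin{lemma}\label{lfft}
Let $\eps\le\gamma$. There are polynomials $P_2$ and $P_3$ of orders $2$ and $3$, uniformly in $s$, such that the increment of the MTI-FFT method satisfies
\[
\Psi(s;V)=\int_0^se^{-it\Lambda_f}G^\chi(e^{it\Lambda_f}V)\,dt+s^2P_2^\chi(V)=\Psi_1^\chi(s;V)+s^2P_3^\chi(V).
\]
\end{lemma}
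\begin{proof}
We have $|\zeta|\lesssim M/\gamma\le M/\eps$. Let $k_1,k_2,k_3$ be the frequencies of $y$, $\bar y$ and $\re F$ in $E_0$. Its symbol is
\[
\frac i{A(k_1)A(k_2)}\Big[\frac{\beta_-(k_0)}{J(k_1+k_3)}-\frac{\beta_+(k_0)}{J(k_2+k_3)}\Big],
\]
which is $O(\eps M)$ by \eqref{small}. Since $|I_0-s|\le s^2|\zeta|$, the replacement changes the symbol by $O(s^2M^2)$.

The symbols of $E_{\pm2}$ are bounded. If $s\le\eps^2$, Taylor's formula gives
\[
|I_l-\widetilde I_l|\le s^3\zeta^2\lesssim s^3\eps^{-2}M^2\le s^2M^2.
\]
If $s>\eps^2$, the identity $i(\Omega+\zeta)I_l=e^{is(\Omega+\zeta)}-1$ shows that $\widetilde I_l=(1-\zeta^2/\Omega^2)I_l$. Hence
\[
|I_l-\widetilde I_l|\le s\zeta^2/\Omega^2\lesssim s\eps^2M^2\le s^2M^2.
\]
This proves the first formula. Replacing $\Lambda_f$ by $\Lambda$ changes each phase by a signed sum of values of $\lambda$, which is $O(M^2)$. It therefore changes each time integral by $O(s^2M^2)$. As $G$ has order $1$, the second formula follows.
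\end{proof}

\subsection{Energy estimates for the error functions}
\begin{lemma}[Local truncation error]\label{llocal}
Under the hypotheses of Theorem~\ref{tmain}, $\|\xi^n(s)\|_\sigma\lesssim\tau(h^{m_0}+\tau^p)$.
\end{lemma}
\begin{proof}
For the MTI-FS method, \eqref{expand} gives
\[
\xi^n=r^n+\sum_{j=1}^p(\Psi_j-\Psi_j^\chi)(s;U(t_n)).
\]
We apply \eqref{m2} to $s^{-j}\Psi_j$ with $m=m_0+1-j$. Together with \eqref{rem} and $\tau K\le1$, this yields
\[
\|\xi^n\|_\sigma\lesssim\tau^{p+1}+\sum_{j=1}^p\tau K^{-m_0}(\tau K)^{j-1}\lesssim\tau(\tau^p+K^{-m_0}).
\]
For the MTI-FFT method, Lemma~\ref{lfft} adds the term $-s^2P_3^\chi(U(t_n))$. It is $O(\tau^2)$ in $H^\sigma$ by \eqref{m1}, because $m_0+1\ge3$. Finally, $K^{-m_0}\le N^{-m_0}+\tau^{m_0/2}\lesssim h^{m_0}+\tau^p$.
\end{proof}

\begin{lemma}[Nonlinear terms]\label{lstab}
Under the hypotheses of Theorem~\ref{tmain}, if $\|e^n\|_\sigma\le1$, then
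\[
\|e^n+\eta^n(s)\|_\sigma\le(1+C\tau)\|e^n\|_\sigma.
\]
\end{lemma}
\begin{proof}
Let $\Lambda'=\Lambda$ for the MTI-FS method and $\Lambda'=\Lambda_f$ for the MTI-FFT method. In both cases
\begin{equation}\label{split}
\Psi(s;V)=\int_0^se^{-it\Lambda'}Q^\chi(e^{it\Lambda'}V)\,dt+\tau P_0(V),
\end{equation}
where $P_0$ is a polynomial of order $0$. Indeed, $R$ has order $0$. By (C2) and \eqref{K}, the symbols of $\Psi_j^\chi$ for $j\ge2$ are $O(\tau^jK^j)=O(\tau)$, and those of $s^2P_2^\chi$ are $O(\tau^2K^2)=O(\tau)$.

Fix $t$, and put $V=e^{it\Lambda'}U(t_n)$, $V'=e^{it\Lambda'}U^n$ and $W=V-V'=e^{it\Lambda'}e^n$. Then $\|V\|_{\sigma+1}+\|V'\|_\sigma\lesssim1$. Write $u_V=2\re A^{-1}V_1$, where $V_1$ is the first component of $V$, so that $\|u_V\|_{\sigma+1}\lesssim\|V\|_\sigma$. By bilinearity,
\[
Q^\chi(V)-Q^\chi(V')=B^\chi(u_{V'})W+B^\chi(u_W)V.
\]
We use \eqref{c1} with $r=\sigma$ for the first term and \eqref{c2} for the second. This gives
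\[
\big|\re\langle Q^\chi(V)-Q^\chi(V'),W\rangle_\sigma\big|\lesssim\|W\|_\sigma^2.
\]
The group $e^{it\Lambda'}$ is unitary on $H^\sigma$. Hence \eqref{split} and \eqref{m3} imply
\[
|\re\langle\eta^n,e^n\rangle_\sigma|\lesssim\tau\|e^n\|_\sigma^2.
\]
By (C2), $K^{-1}Q^\chi$ has order $0$, so \eqref{m3} also gives $\|\eta^n\|_\sigma\lesssim\tau K\|e^n\|_\sigma$. Therefore
\[
\|e^n+\eta^n\|_\sigma^2\le(1+C\tau+C\tau^2K^2)\|e^n\|_\sigma^2,
\]
and $\tau K^2\le1$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{tmain}}
\begin{proof}
By (A) and the Lipschitz property of $\mathcal T$, we have $\|e^0\|_\sigma\lesssim h^{m_0}$. Suppose that $\|e^l\|_\sigma\le1$ for $0\le l\le n$, and that $t_{n+1}\le T$. By \eqref{erreq} and Lemmas~\ref{llocal} and~\ref{lstab},
\[
\|e^{l+1}\|_\sigma\le(1+C\tau)\|e^l\|_\sigma+C\tau(h^{m_0}+\tau^p),\qquad0\le l\le n.
\]
The discrete Gronwall inequality gives $\|e^{n+1}\|_\sigma\le C_1(h^{m_0}+\tau^p)$, with $C_1$ independent of $n,\eps,\gamma,h,\tau$. Enlarge $C_1$ so that this bound also covers $e^0$, and choose $h_0,\tau_0$ with $C_1(h_0^{m_0}+\tau_0^p)\le1$. Then the induction closes. The Lipschitz property of $\mathcal S$ gives \eqref{main}.
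\end{proof}

\begin{remark}
No relation between $\tau$ and $h$ is required. The reason is the filter \eqref{K}, which switches off the nonlinear interaction of modes above $\tau^{-1/2}$. It costs no accuracy when $m_0\ge2p$.
\end{remark}

\begin{remark}[The Zakharov system]
The MTI-FS method also applies to
\[
2i\partial_tv-\Delta v+\phi v=0,\qquad\gamma^2\partial_{tt}\phi-\Delta\phi-2\Delta|v|^2=0.
\]
Take $J=1$, $\lambda=|k|^2/2$ and $U=(Av,\Phi+2|v|^2)$. Then \eqref{eqU} holds with $\Lambda=\operatorname{diag}(\lambda,\nu)$, $Q(U)=B(v)U$ and $R(U)=(-iA(|v|^2v),0)$. These polynomials have orders $1$ and $0$, and Lemma~\ref{lcancel} was proved for complex $w$. So the proof of Theorem~\ref{tmain} applies with $u_V=A^{-1}V_1$. Under (A) for the norms $\|v\|_{r+1}+\|\phi\|_r+\gamma\|\partial_t\phi\|_{r-1}$, the error is $O(h^{m_0}+\tau^p)$ uniformly in $\gamma\in(0,1]$, also for ill-prepared data.
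\end{remark}

\begin{remark}\label{rN}
Without (N), the uniform bound of Lemma~\ref{lprior} is false. Fix smooth data, put $\psi_0=\frac12(u_0-iu_1)$, and suppose that $\widehat{\psi_0^2}(k)\ne0$ for some $k\ne0$. Take $\gamma=\eps^2|k|/2$, so that $\nu(k)=2/\eps^2$. Suppose that $\bu$ were bounded in $X^\sigma$ on a fixed interval as $\eps\to0$. By \eqref{first}, $\partial_tv$ would be bounded in $H^{\sigma-1}$. The $k$-th Fourier coefficients of $v^2$, $|v|^2$ and $\bar v^2$ would then be uniformly Lipschitz in $t$. Duhamel's formula and an integration by parts give
\[
e^{-2it/\eps^2}\hat\Phi(k,t)=\frac{2i}{\eps^2}\int_0^t\widehat{v^2}(k,s)\,ds+O(1).
\]
Since $v(0)\to\psi_0$, the right-hand side is unbounded for small fixed $t>0$, a contradiction. Resonances of this kind lead to a different limit equation \cite{MN10}.
\end{remark}

\section{A multiscale interpolation in time and its error bound}\label{s5}
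In \cite{BL}, the solution between time levels is recovered to first order by interpolating the micro variables linearly. To keep the order $p$, we evaluate the increment at the intermediate time:
\[
\bu_{h,\tau}(t_n+s)=\mathcal S\Big(e^{is\Lambda}\big(U^n+\Psi(s;U^n)\big)\Big),\qquad0<s\le\tau.
\]

\begin{theorem}\label{tinterp}
Under the hypotheses of Theorem~\ref{tmain}, for $h\le h_0$ and $\tau\le\tau_0$,
\[
\sup_{0<t\le T}\|\bu(t)-\bu_{h,\tau}(t)\|_{X^\sigma}\lesssim h^{m_0}+\tau^p.
\]
\end{theorem}
\begin{proof}
We have
\[
U(t_n+s)-e^{is\Lambda}\big(U^n+\Psi(s;U^n)\big)=e^{is\Lambda}\big(e^n+\eta^n(s)+\xi^n(s)\big).
\]
Lemmas~\ref{llocal} and~\ref{lstab} hold for every $s\in(0,\tau]$. It remains to use the bound for $e^n$ and the Lipschitz property of $\mathcal S$.
\end{proof}

Thus both fast oscillations are reproduced at all times, even when $\tau\gg\gamma\gg\eps^2$.

\section{Convergence rate of the KGZ system to its limiting model}\label{s6}
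Rates of convergence in the simultaneous limit were studied numerically in \cite{SZ}. We now prove one on the torus. Let $m\ge\sigma+3$, and let $u_0,u_1\in H^{m+1}$, $\phi_0\in H^m$ and $\phi_1\in H^{m-1}$ be independent of $\eps$ and $\gamma$. Put
\[
\psi_0=\tfrac12(u_0-iu_1),\qquad F_0=\phi_0-i|\nabla|^{-1}\phi_1+2|\psi_0|^2,
\]
and let $c_0$ be the mean of $\re F_0$. The limiting NLSE is
\begin{equation}\label{NLS}
2i\partial_t\psi-\Delta\psi+(c_0-2|\psi|^2)\psi=0,\qquad\psi(0)=\psi_0.
\end{equation}

\begin{theorem}\label{tlimit}
Suppose that \eqref{NLS} has a solution $\psi\in C([0,T];H^{\sigma+1})$. There is $\gamma_0>0$ such that, for $0<\eps\le\gamma\le\gamma_0$, the solution of \eqref{KGZ} exists on $[0,T]$ and is uniformly bounded in $X^m$. Moreover, for $0\le t\le T$,
\[
\big\|u-2\re(e^{it/\eps^2}\psi)\big\|_{\sigma+1}+\big\|\phi+2|\psi|^2-\re(e^{it\nu}F_0)\big\|_\sigma\lesssim\gamma.
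\]
\end{theorem}
\begin{proof}
Write $O_r(a)$ for a function whose $H^r$ norm is $\lesssim a$, and put $\theta=t/\eps^2$. By \eqref{small}, $v(0)=\psi_0+O_{\sigma+1}(\eps)$ and $F(0)=F_0+O_\sigma(\eps)$. Let
\[
L=3\sup_{[0,T]}\|\psi\|_{\sigma+1}+\|F_0\|_\sigma+1.
\]
For small $\gamma$ we have $\|U(0)\|_\sigma<L$. Let $[0,T']\subset[0,T]$ be the largest interval on which $\|U\|_\sigma\le L$. By \eqref{tame}, $U$ is bounded there in $H^m$, independently of $\eps$, $\gamma$ and $T'$. Hence $v=O_{\sigma+4}(1)$ and $\phi,F=O_{\sigma+3}(1)$. The equations then give
\[
\partial_tv=O_{\sigma+2}(1),\qquad(\partial_t-i\nu)F=O_{\sigma+2}(1),\qquad\partial_t\phi=O_{\sigma+2}(1/\gamma).
\]

\emph{The acoustic part.} By \eqref{small}, we may replace $\beta_\pm$ and $J^{-1}$ by $1$ in \eqref{eqF} at the cost of $O_\sigma(\eps)$. This gives
\[
(\partial_t-i\nu)F=f_0+\im(e^{2i\theta}f_2)+O_\sigma(\eps),
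\]
where $f_0=-4\im(\bar v\lambda v)$ and $f_2=2\phi v^2-2\lambda(v^2)$. The function $f_0$ has mean zero, because $\lambda$ is self-adjoint. Also $f_0,f_2=O_{\sigma+2}(1)$, $\partial_tf_0=O_\sigma(1)$ and $\partial_tf_2=O_\sigma(1/\gamma)$. Set
\[
\rho_2=i\nu^{-1}f_0-\tfrac12\eps^2\re(e^{2i\theta}f_2)=O_\sigma(\gamma).
\]
Since $\eps^2/\gamma\le\gamma$, we find $(\partial_t-i\nu)(F-\rho_2)=O_\sigma(\gamma)$. Therefore
\begin{equation}\label{Flim}
F=e^{it\nu}F_0+O_\sigma(\gamma).
\end{equation}

\emph{The envelope.} By \eqref{first}, \eqref{small} and \eqref{decomp},
\[
\partial_tv=-\tfrac i2\Delta v+\tfrac i2(\re F-2|v|^2)v+\tfrac i2e^{-2i\theta}\phi\bar v+O_{\sigma+1}(\eps).
\]
By \eqref{Flim}, the mean of $\re F$ is $c_0+O(\gamma)$. Consequently
\[
\partial_t\im(\nu^{-1}F)=\re F-c_0+O_{\sigma+3}(\gamma).
\]
Set
\[
\rho_1=\tfrac i2v\im(\nu^{-1}F)-\tfrac14\eps^2e^{-2i\theta}\phi\bar v=O_{\sigma+3}(\gamma).
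\]
Then
\[
\partial_t\rho_1=\tfrac i2(\re F-c_0)v+\tfrac i2e^{-2i\theta}\phi\bar v+O_{\sigma+2}(\gamma).
\]
So $v-\rho_1$ solves \eqref{NLS} up to errors $O_{\sigma+1}(\gamma)$ in the equation and in the data. Gronwall's inequality in the algebra $H^{\sigma+1}$ gives $v=\psi+O_{\sigma+1}(\gamma)$.

Together with \eqref{Flim}, this shows that $\|U\|_\sigma\le L-1+C\gamma$ on $[0,T']$. For small $\gamma$ it follows that $T'=T$. The stated estimate now follows from \eqref{decomp} and \eqref{small}.
\end{proof}

\section{Conclusion}\label{s7}
A decomposition of the ion density by frequency turns the KGZ system into a system whose nonlinearity is uniformly bounded, loses one derivative, and has a skew-symmetric principal part. Combined with homogeneous transmission conditions at each step, it gives explicit methods of every order, including a first-order method based on the FFT. Their errors and costs are independent of the plasma frequency and the sound speed throughout the range $\eps\le\gamma$. The same structure gives uniform Sobolev bounds and the rate $O(\gamma)$ in the simultaneous limit. The results are theoretical, and no computations are reported. We do not know whether orders above one can be reached uniformly with FFTs alone.

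\end{document}
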